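\documentclass{amsart}
\usepackage{amssymb,mathtools}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\X}{\mathbb{X}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\Id}{\mathrm{Id}}
\DeclareMathOperator{\divergence}{div}

\begin{document}

\title{Global regularity for vectorial functionals with $(p,q)$-growth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the Dirichlet problem for autonomous convex functionals with controlled $(p,q)$-growth on smooth domains. For $p\geq 2$ and $q/p<1+\frac{2}{n-1}$ we show that vector-valued minimizers belong to $W^{1,q}$ up to the boundary. This is the range of Sch\"affner's interior theorem, and the gap is twice the one previously admissible at the boundary. For $n\geq3$ and non-degenerate integrands the singular set in the closed domain has dimension at most $n-2$. We need neither radial structure, nor a convex domain, nor zero boundary values. The higher integrability also holds for functionals of the symmetric gradient.
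\end{abstract}

\maketitle

\section{Introduction}

This paper is about the regularity up to the boundary of minimizers of
\begin{equation}\label{eq:introJ}
  \int_\Omega F(\nabla u)\,dx-\int_\Omega f\cdot u\,dx,\qquad u=g\quad\text{on }\partial\Omega .
\end{equation}
The domain $\Omega\subset\R^n$, $n\geq2$, is bounded, $u$ takes values in $\R^N$, and the integrand satisfies
\begin{equation}\label{eq:introF}
  \nu(1+|P|^2)^{\frac{p-2}2}|Q|^2\leq F''(P)[Q,Q]\leq L(1+|P|^2)^{\frac{q-2}2}|Q|^2
\end{equation}
with $p\leq q$. A model case is the anisotropic energy density $(1+|\nabla u|^2)^{p/2}+|\partial_nu|^q$ with $2\leq p\leq q$.

The direct method produces a minimizer in $W^{1,p}(\Omega)$, while the usual test function arguments require $W^{1,q}(\Omega)$. The first question of the regularity theory is therefore for which $q$ the minimizer lies in $W^{1,q}$. Our aim is to show that on a smooth domain the gap known from the interior is also admissible at the boundary.

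We first recall the interior theory. It goes back to Marcellini~\cite{Mar89,Mar91}, and the examples in~\cite{Gia87,Mar91} show that regularity fails if $q/p$ is too large. For vector-valued minimizers and $p\geq2$, Esposito, Leonetti and Mingione~\cite{ELM99} proved $u\in W^{1,q}_{\rm loc}(\Omega)$ for $q<p+2\min\{1,p/n\}$. Building on~\cite{BS20}, Sch\"affner~\cite{Sch21} reached
\begin{equation}\label{eq:introgap}
  \frac qp<1+\frac2{n-1}.
\end{equation}
If the upper bound in~\eqref{eq:introF} is replaced by $F(P)\leq L(1+|P|^q)$, the range $q/p<1+\frac1{n-1}$ is due to Carozza, Kristensen and Passarelli di Napoli~\cite{CKP14}. Larger gaps are available under an additional convexity condition on the conjugate integrand~\cite{DKK24}.

Less is known at the boundary. Koch~\cite{Koc21,Koc22} adapted Savar\'e's translation method~\cite{Sav98} and obtained global $W^{1,q}$-regularity for general integrands. This method yields half a derivative, and the results do not go beyond
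\begin{equation}\label{eq:koch}
  \frac qp<1+\frac1{n-1}.
\end{equation}
Irving and Koch~\cite{IK} proved a full derivative, and the regularity of almost every boundary point, for radial integrands and zero Dirichlet data, again within~\eqref{eq:koch}. They ask about regular boundary points for non-zero Dirichlet data. Global Lipschitz bounds are known for radial integrands in the scalar case~\cite{BMSV18}, and for radial systems with zero data on convex domains~\cite{BDMS22,DP23}.

We close the gap between \eqref{eq:koch} and~\eqref{eq:introgap}. For $n=3$ and $p=2$, for instance, the range grows from $q<3$ to $q<4$. For regular data our result reads as follows. Sharper statements, which include degenerate integrands, $p<2$ and the symmetric gradient, are given in Section~\ref{sec:main}.

\begin{theorem}\label{thm:intro}
  Let $\Omega$ be a bounded $C^{2,1}$-domain, $f\in W^{1,\infty}(\Omega)$ and $g\in W^{2,\infty}(\Omega)$. Let $F\in C^2(\R^{N\times n})$ satisfy~\eqref{eq:introF}, where $2\leq p\leq q$ obey~\eqref{eq:introgap}. Then the minimizer $u$ of~\eqref{eq:introJ} in $g+W^{1,p}_0(\Omega)$ belongs to $W^{1,q}(\Omega)$, and
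  \begin{equation*}
    \int_\Omega(1+|\nabla u|)^{2p-q-2}|\nabla^2u|^2\,dx<\infty .
  \end{equation*}
  If $n\geq3$, then $\nabla u$ is locally H\"older continuous in $\overline\Omega$ outside a closed set of Hausdorff dimension at most $n-2$. In particular, $\mathcal H^{n-1}$-almost every boundary point is regular.
\end{theorem}

The last assertion answers the question of Irving and Koch for autonomous integrands satisfying~\eqref{eq:introF}.

Some smoothness of $\partial\Omega$ is necessary. The integrand $|P|^2$ satisfies~\eqref{eq:introF} with $p=2$ and any $q\geq2$. For $n=3$ and every $q>3$ there is a Lipschitz domain on which the Poisson problem with smooth data has no solution in $W^{1,q}$, see~\cite{JK95}. On Lipschitz domains we prove half a derivative instead, in the range $q/p<1+\frac p{n-1}$ and without an upper bound on $F''$. We do not claim that \eqref{eq:introgap} or the exponent $2p-q-2$ is optimal.

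Let us comment on the proof. For uniformly elliptic systems one estimates tangential derivatives by difference quotients along the boundary and recovers the normal derivative from the equation, see e.g.~\cite{BR20,BD24}. For $p<q$ the second step loses a power of the gradient. Moreover, the curvature of the boundary produces the volume term $\int_\Omega|\nabla u|^q\,dx$. It does not contain a derivative of a cut-off function, so the choice of good spheres in~\cite{BS20,Sch21} does not apply to it.

We avoid the normal derivative until $W^{1,q}$-regularity is known. Half a derivative controls the $L^p$-norms of $\nabla u$ on hypersurfaces parallel to the boundary, almost uniformly in their distance from it. Interpolating on these hypersurfaces with the tangential derivatives, we absorb the volume term precisely under~\eqref{eq:introgap}. For this the half derivative is needed well beyond the range~\eqref{eq:koch}. We obtain it by observing that Savar\'e's estimate also improves the integrability of the stress $F'(\nabla u)$, which in turn closes that estimate.

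Section~\ref{sec:main} contains the assumptions and the general theorems. Section~\ref{sec:basic} provides the energy estimate and excludes the Lavrentiev phenomenon. Higher integrability is proved in Section~\ref{sec:global}, first as an a priori estimate and then by approximation. Section~\ref{sec:singular} deals with second derivatives and the singular set. Elementary inequalities are deferred to the Appendix.

\section{Setting and main results}\label{sec:main}

\subsection{Integrands with $(p,q)$-growth}

The symbol $D$ stands either for the gradient $\nabla$ or, if $N=n$, for the symmetric gradient $\varepsilon u\coloneqq\frac12(\nabla u+(\nabla u)^T)$. Accordingly, $\X$ is $\R^{N\times n}$ or the space of symmetric matrices, with the Euclidean product $P:Q$. For $1<s<\infty$ and compactly supported $v\in W^{1,1}(\R^n)$ with $Dv\in L^s(\R^n)$ we have Korn's inequality
\begin{equation}\label{eq:korn}
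  \|\nabla v\|_{L^s(\R^n)}\leq c(n,s)\|Dv\|_{L^s(\R^n)} .
\end{equation}
We write $s'=\frac s{s-1}$ and $\tau_hw\coloneqq w(\cdot+h)-w$.

Fix $1<p\leq q<\infty$ and $\mu\in[0,1]$, with $\mu>0$ if $p<2$. For $F\in C^1(\X)$ let
\begin{gather*}
  A(P)\coloneqq F'(P),\qquad V(P)\coloneqq(\mu^2+|P|^2)^{\frac{p-2}4}P,\\
  \cB(Q,P)\coloneqq F(Q)-F(P)-A(P):(Q-P).
\end{gather*}

\begin{definition}\label{def:growth}
  We say that $F\in C^1(\X)$ has \emph{$(p,q)$-growth} if there are $\nu,L>0$ such that for all $P,Q\in\X$
  \begin{equation}\label{eq:growth}
    \cB(Q,P)\geq\nu|V(Q)-V(P)|^2\qquad\text{and}\qquad\cB(Q,0)\leq L(1+|Q|^q).
  \end{equation}
  We say that $F\in C^2(\X)$ has \emph{controlled $(p,q)$-growth} if
  \begin{equation}\label{eq:controlled}
    \nu(\mu^2+|P|^2)^{\frac{p-2}2}|Q|^2\leq F''(P)[Q,Q]\leq L(1+|P|^2)^{\frac{q-2}2}|Q|^2 .
  \end{equation}
\end{definition}

By Lemma~\ref{lem:controlled}, condition~\eqref{eq:controlled} implies~\eqref{eq:growth} with other constants. Subtracting an affine function from $F$ does not change the minimizers of a Dirichlet problem. Hence we always assume $F(0)=0$ and $A(0)=0$, so that $F\geq0$.

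\subsection{Main results}

We consider
\begin{equation*}
  J(w)\coloneqq\int_\Omega F(Dw)\,dx-\int_\Omega f\cdot w\,dx,\qquad w\in g+W^{1,p}_0(\Omega).
\end{equation*}
Under the assumptions below, $J$ is strictly convex, coercive, weakly lower semicontinuous and finite at $g$. So it has a unique minimizer. The central theorem is the following.

\begin{theorem}\label{thm:main}
  Let $\Omega$ be a bounded $C^{2,1}$-domain and let $F$ have controlled $(p,q)$-growth with
  \begin{equation}\label{eq:gap}
    \frac qp<1+\frac{\min\{2,p\}}{n-1}.
  \end{equation}
  If $D=\varepsilon$, assume also $q\geq2$. Let $f\in W^{1,p'}(\Omega)$ and $g\in W^{2,\max\{2,q\}}(\Omega)$. Then the minimizer $u$ of $J$ satisfies
  \begin{equation}\label{eq:mainbound}
    \|u\|_{W^{1,s}(\Omega)}\leq c\qquad\text{for every }p\leq s<\frac{n+1}{n-1}\,p .
  \end{equation}
  In particular, $u\in W^{1,q}(\Omega)$. The constant depends only on $n,N,p,q,s,\nu,L,\Omega$ and an upper bound for the norms of $f$ and $g$.
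\end{theorem}

Its proof relies on an estimate for Lipschitz domains, which we state separately.

\begin{theorem}\label{thm:lipschitz}
  Let $\Omega$ be a bounded Lipschitz domain and let $F$ have $(p,q)$-growth with
  \begin{equation}\label{eq:gapweak}
    \frac qp<1+\frac p{n-1}.
  \end{equation}
  Let $f\in L^{p'}(\Omega)$ and $g\in W^{2,q}(\Omega)$. Then the minimizer $u$ of $J$ belongs to $W^{1,s}(\Omega)$ for all $s<\frac{np}{n-1}$, and
  \begin{equation}\label{eq:half}
    \int_{\Omega\cap(\Omega-h)}|\tau_hV(Du)|^2\,dx\leq c\,|h|\qquad\text{for all }h\in\R^n,
  \end{equation}
  where $c$ depends only on $n,N,p,q,\nu,L,\Omega$ and an upper bound for the norms of $f$ and $g$.
\end{theorem}

For the full gradient and non-degenerate integrands we can say more. A point of $\overline\Omega$ is called \emph{regular} if $\nabla u$ is H\"older continuous in a relative neighborhood of it. The remaining points form the closed \emph{singular set} $\Sigma\subset\overline\Omega$.

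\begin{theorem}\label{thm:singular}
  In the situation of Theorem~\ref{thm:main} let $D=\nabla$, $p\geq2$ and $\mu>0$. Assume in addition $f\in L^\infty(\Omega)$ and $g\in W^{2,\infty}(\Omega)$. Then $u\in W^{2,2}_{\rm loc}(\Omega)$ and
  \begin{equation}\label{eq:second}
    \int_\Omega(1+|\nabla u|)^{p-q}\,|\nabla V(\nabla u)|^2\,dx<\infty .
  \end{equation}
  If $q\leq2p$, which is automatic for $n\geq3$, then $\dim_{\mathcal H}\Sigma\leq n-2$.
\end{theorem}

From now on $\lesssim$ and $\eqsim$ hide constants with the dependencies listed in Theorems~\ref{thm:main} and~\ref{thm:lipschitz}. They may also depend on auxiliary exponents.

\section{Basic properties of the functional}\label{sec:basic}

In this section the assumptions of Theorem~\ref{thm:lipschitz} are in force. We extend $g$ to a function in $W^{2,q}(\R^n)$ supported in a fixed ball. Functions in $W^{1,p}_0(\Omega)$ are extended by zero and functions in $g+W^{1,p}_0(\Omega)$ by $g$. For $p<n$ condition~\eqref{eq:gapweak} gives $q<\frac{np}{n-p}$. Therefore, for all $p$,
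\begin{equation}\label{eq:embedding}
  W^{1,p}(\Omega)\hookrightarrow L^q(\Omega).
\end{equation}

Since $\Omega$ is Lipschitz, we can fix finitely many open balls $B_j$ covering $\overline\Omega$, non-empty open cones $C_j$ with vertex $0$, and $h_0>0$ such that
\begin{equation}\label{eq:cone}
  x\in3B_j\setminus\Omega,\quad h\in C_j,\quad|h|\leq h_0\qquad\Longrightarrow\qquad x+h\notin\Omega .
\end{equation}
We will also use that a function in $W^{1,q}(\R^n)$ which vanishes almost everywhere outside $\Omega$ belongs to $W^{1,q}_0(\Omega)$.

\subsection{Weak solutions}

By a \emph{weak solution} we mean a function $u\in g+W^{1,q}_0(\Omega)$ with
\begin{equation}\label{eq:weak}
  \int_\Omega A(Du):\nabla\psi\,dx=\int_\Omega f\cdot\psi\,dx\qquad\text{for all }\psi\in W^{1,q}_0(\Omega).
\end{equation}
Thus membership in $W^{1,q}$ is part of the definition. Since $A(Du)\in\X$, we may replace $\nabla\psi$ by $D\psi$. For a weak solution we always write
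\begin{equation*}
  v\coloneqq u-g\qquad\text{and}\qquad S\coloneqq A(Du).
\end{equation*}
Let $F^*$ be the convex conjugate of $F$. The choice $\psi=v$, Lemma~\ref{lem:growth} and the inequalities of Poincar\'e and Korn give
\begin{equation*}
  \int_\Omega F(Du)+F^*(S)\,dx=\int_\Omega S:Dg+f\cdot v\,dx\lesssim1+\|S\|_{L^{q'}(\Omega)}+\|Du\|_{L^p(\Omega)} .
\end{equation*}
By Lemma~\ref{lem:growth} the last two terms can be absorbed. As $u=g$ outside $\Omega$, we obtain the energy estimate
\begin{equation}\label{eq:energy}
  \int_{\R^n}F(Du)+|V(Du)|^2+|Du|^p+|\nabla v|^p+|S|^{q'}\,dx\lesssim1 .
\end{equation}

\subsection{Absence of the Lavrentiev phenomenon}

The next lemma uses the familiar combination of a partition of unity with convexity. See~\cite{Koc21,KRS25} for related approximation results.

\begin{lemma}\label{lem:lavrentiev}
  The infimum of $J$ over $g+W^{1,q}_0(\Omega)$ equals its minimum over $g+W^{1,p}_0(\Omega)$.
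\end{lemma}

\begin{proof}
  Let $w=g+z$ with $z\in W^{1,p}_0(\Omega)$ and $J(w)<\infty$. Choose non-negative $\zeta_j\in C_c^\infty(B_j)$ with $\sum_j\zeta_j=1$ on $\Omega$, and non-negative $k_j\in C_c^\infty(C_j\cap B_1(0))$ with integral one. For $0<\delta\leq h_0$ set
  \begin{equation*}
    T_j\phi(x)\coloneqq\int\phi(x+\delta h)k_j(h)\,dh,\qquad z_\delta\coloneqq\sum_j\zeta_jT_jz .
  \end{equation*}
  The function $z_\delta$ is smooth and vanishes outside $\Omega$ by~\eqref{eq:cone}. Since $\sum_j\nabla\zeta_j=0$ on $\Omega$, we have there
  \begin{equation*}
    Dg+Dz_\delta=\sum_j\zeta_jT_jDw+R_\delta,\qquad|R_\delta|\lesssim\sum_j\big(|T_jDg-Dg|+|T_jz-z|\big).
  \end{equation*}
  By~\eqref{eq:embedding}, $R_\delta\to0$ in $L^q(\Omega)$ as $\delta\to0$. For $0<\lambda<1$, convexity and Jensen's inequality yield
  \begin{equation*}
    F(Dg+\lambda Dz_\delta)\leq\lambda\sum_j\zeta_jT_j\big(F(Dw)\big)+(1-\lambda)F\Big(Dg+\frac\lambda{1-\lambda}R_\delta\Big).
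  \end{equation*}
  Hence $\limsup_{\delta\to0}J(g+\lambda z_\delta)\leq\lambda J(w)+(1-\lambda)J(g)$. Now let $\lambda\to1$.
\end{proof}

\section{Global higher integrability}\label{sec:global}

We first prove the estimates of Theorems~\ref{thm:lipschitz} and~\ref{thm:main} for weak solutions, with constants that do not involve their $W^{1,q}$-norm. An approximation of $F$ then transfers them to the minimizer.

\subsection{Half a derivative on Lipschitz domains}

Let $u$ be a weak solution under the assumptions of Theorem~\ref{thm:lipschitz}. Fix $\eta_j\in C_c^\infty(3B_j)$ with $0\leq\eta_j\leq1$ and $\eta_j=1$ on $2B_j$. Fix also $\chi\in C_c^\infty(\bigcup_jB_j)$ with $\chi=1$ on $\Omega$. We set $W\coloneqq\chi V(Du)$ and
\begin{equation*}
  M\coloneqq1+\max_j\ \sup_{h\in C_j,\ 0<|h|\leq h_0}\ \frac1{|h|}\int_{\R^n}\eta_j(x)\,\cB\big(Du(x+h),Du(x)\big)\,dx .
\end{equation*}

\begin{proposition}\label{pro:half}
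  We have $M\lesssim1$.
\end{proposition}

The proof consists of three lemmas. The first is Savar\'e's argument~\cite{Sav98}, as used in~\cite{Koc21}, and bounds $M$ by a product of norms of $S$ and $\nabla v$. The other two bound these norms by powers of $M$. For the stress it is essential that $M$ is defined through $\cB$ and not through its lower bound in~\eqref{eq:growth}.

\begin{lemma}\label{lem:savare}
  For $p\leq s\leq q$ we have $M\lesssim1+\|S\|_{L^{s'}(\Omega)}\|\nabla v\|_{L^s(\Omega)}$. In particular, $M<\infty$.
\end{lemma}

\begin{proof}
  Let $h\in C_j$ with $|h|\leq h_0$. By~\eqref{eq:cone}, $\tau_hv=0$ on $3B_j\setminus\Omega$. So $\psi=\eta_j\tau_hv$ is admissible in~\eqref{eq:weak}, which gives
  \begin{equation*}
    \int_{\R^n}\eta_jS:\tau_hDu\,dx=\int_{\R^n}\eta_jS:\tau_hDg\,dx+\int_\Omega\eta_jf\cdot\tau_hv-S:(\tau_hv\otimes\nabla\eta_j)\,dx .
  \end{equation*}
  By H\"older's inequality and~\eqref{eq:energy}, the modulus of the right-hand side is at most $c|h|(1+\|S\|_{L^{s'}(\Omega)}\|\nabla v\|_{L^s(\Omega)})$. Moreover,
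  \begin{equation*}
    \int_{\R^n}\eta_j\,\tau_hF(Du)\,dx=\int_{\R^n}F(Du)\,\tau_{-h}\eta_j\,dx\lesssim|h| .
  \end{equation*}
  Subtracting the two identities proves the estimate. For $s=q$ its right-hand side is finite.
\end{proof}

\begin{lemma}\label{lem:gradient}
  We have
  \begin{equation}\label{eq:nikolskii}
    \|W\|_{L^2(\R^n)}\lesssim1\qquad\text{and}\qquad\|\tau_hW\|_{L^2(\R^n)}^2\lesssim M|h|\quad\text{for all }h\in\R^n .
  \end{equation}
  Consequently, for $p\leq s<\frac{np}{n-1}$,
  \begin{equation*}
    \|\nabla v\|_{L^s(\Omega)}\lesssim M^{\beta_1(s)},\qquad\beta_1(s)\coloneqq n\Big(\frac1p-\frac1s\Big).
  \end{equation*}
\end{lemma}

\begin{proof}
  The first bound is contained in~\eqref{eq:energy}, so in the second we may assume that $|h|$ is small. Write $h=h_1-h_2$ with $h_1,h_2\in C_j$ and $|h_1|+|h_2|\lesssim|h|$. For $x\in B_j$ the point $y=x-h_2$ lies in $2B_j$, and
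  \begin{equation*}
    \tau_hV(Du)(x)=\tau_{h_1}V(Du)(y)-\tau_{h_2}V(Du)(y).
  \end{equation*}
  Thus $\int_{B_j}|\tau_hV(Du)|^2\,dx\lesssim M|h|$ by~\eqref{eq:growth}, and~\eqref{eq:nikolskii} follows.

  Lemma~\ref{lem:nikolskii} with $m=n$ and $t=2s/p$ gives $\|W\|_{L^{2s/p}}\lesssim M^{p\beta_1(s)/2}$. Hence $\|Du\|_{L^s(\Omega)}\lesssim M^{\beta_1(s)}$. Since $\|Dg\|_{L^s(\Omega)}\lesssim1$ by Sobolev's embedding, \eqref{eq:korn} finishes the proof.
\end{proof}

\begin{lemma}\label{lem:stress}
  Let $p\leq s<q$ and $\beta_2(s)\coloneqq\frac{nq}p\big(\frac1s-\frac1q\big)$. If $s'\beta_2(s)<1$, then
  \begin{equation*}
    \|S\|_{L^{s'}(\Omega)}\lesssim M^{\beta_2(s)} .
  \end{equation*}
\end{lemma}

\begin{proof}
  Let $\gamma\coloneqq\frac p{n(q-1)}$. We claim that for all $\lambda>0$
  \begin{equation}\label{eq:tail}
    \int_{\Omega\cap\{|S|>\lambda\}}|S|^{q'}\,dx\lesssim\min\{1,M\lambda^{-\gamma}\}.
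  \end{equation}
  In view of~\eqref{eq:energy} we only have to consider large $\lambda$. Let $c_0$ be as in Lemma~\ref{lem:growth} and put
  \begin{equation*}
    U_\lambda\coloneqq\{x\in\R^n:|Du(x)|>\tfrac{c_0}2\lambda^{q'-1}\}.
  \end{equation*}
  If $|S(x)|>\lambda$ and $x+h\notin U_\lambda$, then
  \begin{equation}\label{eq:bregman}
  \begin{aligned}
    \cB\big(Du(x+h),Du(x)\big)&=F(Du(x+h))+F^*(S(x))-S(x):Du(x+h)\\
    &\geq\tfrac{c_0}2|S(x)|^{q'}-L\geq\tfrac{c_0}4|S(x)|^{q'} .
  \end{aligned}
  \end{equation}
  By~\eqref{eq:energy}, $|U_\lambda|\lesssim\lambda^{-n\gamma}$. So for $\rho=c\lambda^{-\gamma}$ with a suitable $c$, all sets $C_j\cap B_\rho(0)$ have measure at least $2|U_\lambda|$. Also $\rho\leq h_0$, since $\lambda$ is large. For each $x$, at least half of the vectors $h\in C_j\cap B_\rho(0)$ then satisfy $x+h\notin U_\lambda$. We average over $h$, using~\eqref{eq:bregman} for these vectors and $\cB\geq0$ for the others. Integration in $x$ gives
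  \begin{equation*}
    \int_{\{|S|>\lambda\}}\eta_j|S|^{q'}\,dx\lesssim M\rho .
  \end{equation*}
  Summing over $j$ proves~\eqref{eq:tail}.

  A computation shows $s'-q'=\gamma s'\beta_2(s)$, so $0<s'-q'<\gamma$ by assumption. Fubini's theorem and~\eqref{eq:tail} yield
  \begin{equation*}
    \int_\Omega|S|^{s'}\,dx\lesssim\int_0^\infty\lambda^{s'-q'-1}\min\{1,M\lambda^{-\gamma}\}\,d\lambda\lesssim M^{\frac{s'-q'}\gamma}=M^{s'\beta_2(s)} .\qedhere
  \end{equation*}
\end{proof}

\begin{proof}[Proof of Proposition~\ref{pro:half}]
  Let $s_0\coloneqq\frac{np}{n-1}$, so that $\beta_1(s_0)=\frac1p$. If $q<s_0$, we take $s=q$ in Lemmas~\ref{lem:savare} and~\ref{lem:gradient}. With~\eqref{eq:energy} this gives $M\lesssim M^{1/p}$.

  If $q\geq s_0$, then \eqref{eq:gapweak} implies
  \begin{equation*}
    \beta_2(s_0)=\frac1p\Big((n-1)\frac qp-n\Big)<\frac1{p'} .
  \end{equation*}
  Hence $\beta_1(s_0)+\beta_2(s_0)<1$, and $s_0'\beta_2(s_0)<1$ because $s_0'<p'$. Both inequalities persist for some $s\in(p,s_0)$. For this $s$ the three lemmas give $M\lesssim M^{\beta_1(s)+\beta_2(s)}$.

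  In both cases the claim follows, since $M$ is finite.
\end{proof}

\subsection{Flattening and tangential flows}\label{sec:charts}

For the rest of the paper, except for the proof of Theorem~\ref{thm:lipschitz}, the boundary is of class $C^{2,1}$. We write $y=(y',y_n)$, denote by $\nabla'$ the gradient in $y'$, and let $\alpha$ range over $1,\dots,n-1$. Let $Z_r\coloneqq B_r'\times(-r,r)$, where $B'_r\subset\R^{n-1}$ is the ball of radius $r$ about the origin.

Given a point of $\overline\Omega$, we move it to the origin by a rigid motion. We choose $R>0$ and a compactly supported $a\in C^{2,1}(\R^{n-1})$ such that the measure preserving map
\begin{equation*}
  \Psi(y)\coloneqq(y',y_n+a(y'))
\end{equation*}
has the following property. At a boundary point, $\Omega\cap\Psi(Z_{3R})=\Psi(Z_{3R}\cap\{y_n>0\})$, and we put $Z\coloneqq B_R'\times(0,R)$. At an interior point, $a=0$ and $Z_{3R}\subset\Omega$, and we put $Z\coloneqq Z_R$. We call this a \emph{chart}. Finitely many of the sets $\Psi(Z_R)$ cover $\overline\Omega$.

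We use the curved tangential translations $\Psi(y)\mapsto\Psi(y+te_\alpha)$, as in~\cite{BR20,BD24}, and extend them to flows of all of $\Omega$. Take $\eta\in C_c^\infty(\Psi(Z_{3R}))$ with $\eta=1$ on $\Psi(Z_{2R})$ and define
\begin{equation*}
  \varphi(x)\coloneqq\eta(x)\big(x_n-a(x')\big),\qquad\xi\coloneqq\partial_n\varphi\,e_\alpha-\partial_\alpha\varphi\,e_n\in C_c^{1,1}(\R^n;\R^n).
\end{equation*}
Then $\divergence\xi=0$. On $\Psi(Z_{2R})$ and on $\partial\Omega$ we have $\xi=\eta\,(e_\alpha+\partial_\alpha a\,e_n)$, so $\xi$ is tangent to $\partial\Omega$. Hence the flow $\Phi_t$ of $\xi$ preserves $\Omega$ and the Lebesgue measure, and
\begin{equation}\label{eq:conjugate}
  \Phi_t(\Psi(y))=\Psi(y+te_\alpha)\qquad\text{for }y\in Z_R,\ |t|<R .
\end{equation}
Since $\nabla\xi$ is Lipschitz, $\Lambda\coloneqq\nabla\Phi_t$ satisfies $\Lambda=\Id+t\nabla\xi+O(t^2)$ uniformly. It follows that for $|t|\leq1$
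\begin{equation}\label{eq:expansion}
  |\Lambda-\Id|+|\Lambda^{-1}-\Id|\lesssim|t|,\qquad|\Lambda\circ\Phi_{-t}+\Lambda^{-1}-2\Id|\lesssim t^2 .
\end{equation}
We abbreviate $w^+\coloneqq w\circ\Phi_t$ and $[w]\coloneqq w^+-w$. Integration along the flow gives, for $1\leq s<\infty$ and $w\in W^{1,s}(\Omega)$,
\begin{equation}\label{eq:flowdiff}
  \|[w]\|_{L^s(\Omega)}\lesssim|t|\,\|\nabla w\|_{L^s(\Omega)} .
\end{equation}

\subsection{The a priori estimate}

\begin{proposition}\label{pro:apriori}
  Under the assumptions of Theorem~\ref{thm:main}, every weak solution satisfies~\eqref{eq:mainbound}.
\end{proposition}

Let $u$ be a weak solution and
\begin{equation*}
  \cI\coloneqq1+\int_\Omega|Du|^q\,dx<\infty .
\end{equation*}
In a chart we write $\widetilde V\coloneqq V(Du)\circ\Psi$. Lemma~\ref{lem:tangential} bounds the tangential derivatives of $\widetilde V$ in terms of $\cI$. Lemma~\ref{lem:layers} bounds $\widetilde V$ on horizontal slices independently of $\cI$.

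\begin{lemma}\label{lem:tangential}
  For every chart, every $\alpha$ and $|t|\leq1$ we have
  \begin{equation}\label{eq:tangential}
    \int_\Omega[S]:[Du]\,dx\lesssim t^2\,\cI .
  \end{equation}
  In particular, $\int_Z|\nabla'\widetilde V|^2\,dy\lesssim\cI$.
\end{lemma}

\begin{proof}
  We test~\eqref{eq:weak} with $\psi=2v-v\circ\Phi_t-v\circ\Phi_{-t}\in W^{1,q}_0(\Omega)$. With $G\coloneqq\nabla v$ we have $\nabla(v\circ\Phi_t)=G^+\Lambda$ and $(\nabla(v\circ\Phi_{-t}))^+=G\Lambda^{-1}$. Since $\Phi_t$ preserves the measure,
  \begin{align*}
    \int_\Omega[f]\cdot[v]\,dx&=\int_\Omega S:G+S^+:G^+-S:G^+\Lambda-S^+:G\Lambda^{-1}\,dx\\
    &=\int_\Omega[S]:[G]-S:G^+(\Lambda-\Id)-S^+:G(\Lambda^{-1}-\Id)\,dx .
  \end{align*}
  We insert $S=S^+-[S]$ in the second term and $S^+=S+[S]$ in the third. Another change of variables leads to
  \begin{align*}
    \int_\Omega[f]\cdot[v]\,dx&=\int_\Omega[S]:\big([G]+G^+(\Lambda-\Id)-G(\Lambda^{-1}-\Id)\big)\,dx\\
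    &\quad-\int_\Omega S:G\big(\Lambda\circ\Phi_{-t}+\Lambda^{-1}-2\Id\big)\,dx .
  \end{align*}
  By~\eqref{eq:flowdiff} and~\eqref{eq:energy} the left-hand side is $O(t^2)$. By Korn's inequality $\|G\|_{L^q}\lesssim\cI^{1/q}$, so the last integral is $O(t^2\cI)$ by~\eqref{eq:expansion} and~\eqref{eq:energy}. Furthermore, $[S]:[G]=[S]:[Du]-[S]:[\nabla g]$. Let $X$ denote the left-hand side of~\eqref{eq:tangential}, which is finite. We have shown
  \begin{equation*}
    X\lesssim t^2\cI+\int_\Omega|[S]|\,Y\,dx,\qquad Y\coloneqq|[\nabla g]|+|t|\big(|G|+|G^+|\big).
  \end{equation*}
  With $\omega\coloneqq1+|Du|+|(Du)^+|$, Lemma~\ref{lem:controlled} gives $|[S]|^2\lesssim\omega^{q-2}[S]:[Du]$. By Young's inequality,
  \begin{equation*}
    X\lesssim t^2\cI+\int_\Omega\omega^{q-2}Y^2\,dx .
  \end{equation*}
  If $q\geq2$, the last integral is at most $\|\omega\|_{L^q(\Omega)}^{q-2}\|Y\|_{L^q(\Omega)}^2\lesssim t^2\cI$. If $q<2$, then $D=\nabla$ and
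  \begin{equation*}
    \omega^{q-2}Y^2\lesssim t^2\omega^q+|[\nabla g]|^2+t^2\big(|\nabla g|^2+|(\nabla g)^+|^2\big),
  \end{equation*}
  and the same bound follows from $g\in W^{2,2}(\Omega)$. This proves~\eqref{eq:tangential}.

  Finally, $|[V(Du)]|^2\lesssim[S]:[Du]$ by~\eqref{eq:growth}. So~\eqref{eq:conjugate} turns~\eqref{eq:tangential} into a bound for the difference quotients of $\widetilde V$ in the direction $e_\alpha$.
\end{proof}

\begin{lemma}\label{lem:layers}
  In every chart, the function $m(y_n)\coloneqq\int_{B'_R}|\widetilde V(y',y_n)|^2\,dy'$ satisfies $\|m\|_{L^t}\lesssim1$ for each $1\leq t<\infty$. The norm is taken over the height interval of $Z$.
\end{lemma}

\begin{proof}
  Let $w(y_n)\coloneqq\|W\circ\Psi(\cdot,y_n)\|_{L^2(\R^{n-1})}$ for $y_n\in\R$, so that $m\leq w^2$. The map $\Psi$ commutes with vertical translations. Therefore \eqref{eq:nikolskii} and Proposition~\ref{pro:half} give $\|w\|_{L^2(\R)}\lesssim1$ and
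  \begin{equation*}
    \|\tau_hw\|_{L^2(\R)}^2\leq\|\tau_{he_n}W\|_{L^2(\R^n)}^2\lesssim|h| .
  \end{equation*}
  In one dimension Lemma~\ref{lem:nikolskii} applies to every finite exponent, so $\|w\|_{L^{2t}(\R)}\lesssim1$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{pro:apriori}]
  Let $1\leq\kappa<1+\frac2{n-1}$ and $\theta\coloneqq\frac12(n-1)(\kappa-1)<1$. We apply Lemma~\ref{lem:slices} to $\widetilde V$ and use Lemmas~\ref{lem:tangential} and~\ref{lem:layers}. This gives $\int_Z|\widetilde V|^{2\kappa}\,dy\lesssim\cI^\theta$. Summing over finitely many charts, we obtain
  \begin{equation*}
    1+\int_\Omega|Du|^{p\kappa}\,dx\lesssim\cI^\theta .
  \end{equation*}
  By~\eqref{eq:gap} we may take $\kappa=q/p$. Then $\cI\lesssim\cI^\theta$, and hence $\cI\lesssim1$. Taking $\kappa=s/p$ now gives $\|Du\|_{L^s(\Omega)}\lesssim1$ for $p\leq s<\frac{n+1}{n-1}p$. For these $s$ we have $W^{1,\max\{2,q\}}(\Omega)\hookrightarrow L^s(\Omega)$, so that $\|g\|_{W^{1,s}(\Omega)}\lesssim1$. The inequalities of Korn and Poincar\'e for $v$ complete the proof.
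\end{proof}

\subsection{Approximation of the integrand}

For $k\in\mathbb N$ let
\begin{equation*}
  F_k(P)\coloneqq F(P)+\tfrac1k\big((1+|P|^2)^{q/2}-1\big).
\end{equation*}
The $F_k$ inherit~\eqref{eq:growth} or~\eqref{eq:controlled} from $F$, with constants independent of $k$. The associated functional $J_k$ is coercive on $g+W^{1,q}_0(\Omega)$, and its minimizer $u_k$ is a weak solution for the integrand $F_k$.

\begin{proof}[Proof of Theorems~\ref{thm:main} and~\ref{thm:lipschitz}]
  By~\eqref{eq:energy} a subsequence of $u_k$ converges weakly in $W^{1,p}(\Omega)$ to some $u\in g+W^{1,p}_0(\Omega)$. For every $w\in g+W^{1,q}_0(\Omega)$,
  \begin{equation*}
    J(u)\leq\liminf_{k\to\infty}J_k(u_k)\leq\lim_{k\to\infty}J_k(w)=J(w).
  \end{equation*}
  By Lemma~\ref{lem:lavrentiev}, $u$ is the minimizer of $J$. The $W^{1,s}$-bounds from Proposition~\ref{pro:apriori}, respectively from Proposition~\ref{pro:half} and Lemma~\ref{lem:gradient}, are uniform in $k$ and pass to the limit.

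  By~\eqref{eq:nikolskii} and the Kolmogorov--Riesz theorem, the sequence $V(Du_k)$ is precompact in $L^2(\Omega)$. As $V$ is a homeomorphism, a subsequence of $Du_k$ converges almost everywhere in $\Omega$, and its limit must be $Du$. Now~\eqref{eq:half} follows from Fatou's lemma.
\end{proof}

\section{Second derivatives and the singular set}\label{sec:singular}

Throughout this section the assumptions of Theorem~\ref{thm:singular} hold, and constants may also depend on $\mu$ and $F$. By Theorem~\ref{thm:main} the minimizer $u$ lies in $g+W^{1,q}_0(\Omega)$. So it is itself a weak solution, and Lemma~\ref{lem:tangential} applies to it.

\subsection{The normal derivative}

\begin{lemma}\label{lem:normal}
  We have $u\in W^{2,2}_{\rm loc}(\Omega)$, and~\eqref{eq:second} holds.
\end{lemma}

\begin{proof}
  Interior charts can be rotated arbitrarily, so $V(\nabla u)\in W^{1,2}_{\rm loc}(\Omega)$ by Lemma~\ref{lem:tangential}. Since $p\geq2$ and $\mu>0$, this implies $u\in W^{2,2}_{\rm loc}(\Omega)$. For $e\in\R^n$ let
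  \begin{equation*}
    \cE(e)\coloneqq F''(\nabla u)[\partial_e\nabla u,\partial_e\nabla u],
  \end{equation*}
  which is a non-negative quadratic form in $e$. In a chart put $\cE_{\rm tan}\coloneqq\sum_\alpha\cE(e_\alpha+\partial_\alpha a\,e_n)$. The difference quotients of $\nabla u\circ\Psi$ converge almost everywhere along a sequence $t\to0$. Thus \eqref{eq:tangential} and Fatou's lemma give $\cE_{\rm tan}\in L^1(\Psi(Z))$.

  With $\omega\coloneqq1+|\nabla u|$, condition~\eqref{eq:controlled} yields
  \begin{equation}\label{eq:pointwise}
    |\partial_e\nabla u|\lesssim\omega^{\frac{2-p}2}\cE(e)^{\frac12},\qquad|F''(\nabla u)\partial_e\nabla u|\lesssim\omega^{\frac{q-2}2}\cE(e)^{\frac12}.
  \end{equation}
  The last expression is locally integrable in $\Omega$. By the chain rule on almost every line, $S\in W^{1,1}_{\rm loc}(\Omega)$ with $\partial_eS=F''(\nabla u)\partial_e\nabla u$. Hence $-\divergence S=f$ almost everywhere.

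  At a given point of $\Psi(Z)$ we rotate the coordinates so that the first $n-1$ axes span the same space as the vectors $e_\alpha+\partial_\alpha a\,e_n$. In the new coordinates $\cE(e_\alpha)\lesssim\cE_{\rm tan}$. Let $S_i$ be the columns of $S$. The equation and~\eqref{eq:pointwise} give
  \begin{align*}
    \cE(e_n)&=\sum_\alpha\partial_nS_\alpha\cdot\partial_\alpha\partial_nu-\Big(f+\sum_\alpha\partial_\alpha S_\alpha\Big)\cdot\partial_n^2u\\
    &\lesssim\omega^{\frac{q-p}2}\,\cE(e_n)^{\frac12}\big(\cE_{\rm tan}^{1/2}+|f|\big).
  \end{align*}
  Therefore $\omega^{p-q}|\nabla V(\nabla u)|^2\lesssim\omega^{p-q}(\cE(e_n)+\cE_{\rm tan})\lesssim\cE_{\rm tan}+|f|^2$. We integrate and sum over the charts.
\end{proof}

Let $\Omega_r(x)\coloneqq\Omega\cap B_r(x)$. The next lemma shows that most points, including most boundary points, are Lebesgue points of $\nabla u$ with the exponent $q$.

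\begin{lemma}\label{lem:lebesgue}
  Let $q\leq2p$. For every $x\in\overline\Omega$ outside a set of Hausdorff dimension at most $n-2$ there is a matrix $P$ with
  \begin{equation}\label{eq:lebesgue}
    \lim_{r\to0}r^{-n}\int_{\Omega_r(x)}|\nabla u-P|^q\,dz=0 .
  \end{equation}
\end{lemma}

\begin{proof}
  We work in a chart and set $\kappa\coloneqq q/p\leq2$. By Lemmas~\ref{lem:tangential} and~\ref{lem:normal},
  \begin{equation*}
    \Theta\coloneqq|\nabla'\widetilde V|^2+(1+|\widetilde V|)^{2-2\kappa}|\partial_n\widetilde V|^2\in L^1(Z).
  \end{equation*}
  For $0<\gamma<1$ the points $y$ with $\limsup_{r\to0}r^{2-n-2\gamma}\int_{Z\cap(y+Z_r)}\Theta\,dz>0$ form an $\mathcal H^{n-2+2\gamma}$-null set, see~\cite[Section~2.4]{EG92}. So for each $y\in\overline Z\cap Z_R$ outside a set of dimension at most $n-2$ there is $\gamma>0$ such that
  \begin{equation}\label{eq:decay}
    r^{2-n}\int_{Z\cap(y+Z_r)}\Theta\,dz\leq r^{2\gamma}\qquad\text{for all small }r .
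  \end{equation}
  Fix such a point. For small $r$ the function $V_r\coloneqq\widetilde V(y+r\,\cdot)$ is defined on a fixed cylinder $Z^*$, which is $Z_1$ or its upper half. Let $\langle V_r\rangle$ be its mean. All norms below are taken over $Z^*$.

  We use Poincar\'e's inequality on horizontal slices and the fundamental theorem of calculus for the means over these slices. Together with~\eqref{eq:decay} and $\kappa-1\leq1$ this gives
  \begin{equation*}
    \|V_r-\langle V_r\rangle\|_{L^2}\lesssim\|\nabla'V_r\|_{L^2}+\|\partial_nV_r\|_{L^1}\lesssim r^\gamma(1+\|V_r\|_{L^2}).
  \end{equation*}
  For small $r$ we conclude
  \begin{equation*}
    |\langle V_{r/2}\rangle-\langle V_r\rangle|\lesssim\|V_r-\langle V_r\rangle\|_{L^2}\lesssim r^\gamma(1+|\langle V_r\rangle|).
  \end{equation*}
  From now on let $r=2^{-k}$. The factors $r^\gamma$ are summable, so the means are bounded and converge to some matrix $V(P)$. Moreover, $V_r\to V(P)$ in $L^2$.

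  Let $\cI_r\coloneqq1+\int_{Z^*}|V_r|^{2\kappa}\,dz<\infty$ and $m_r(z_n)\coloneqq\int_{B_1'}|V_r|^2\,dz'$. By~\eqref{eq:decay},
  \begin{equation*}
    \|m_r\|_{L^\infty}\lesssim\|V_r\|_{L^2}^2+\int_{Z^*}|V_r||\partial_nV_r|\,dz\lesssim\cI_r^{1/2} .
  \end{equation*}
  Here the constants may depend on $y$, but not on $r$. For $\kappa\leq\tilde\kappa<1+\frac2{n-1}$, Lemma~\ref{lem:slices} now gives
  \begin{equation*}
    \int_{Z^*}|V_r|^{2\tilde\kappa}\,dz\lesssim\|m_r\|_{L^\infty}^{\tilde\kappa-1}\lesssim\cI_r^{(\tilde\kappa-1)/2} .
  \end{equation*}
  The choice $\tilde\kappa=\kappa$ shows that $\cI_r$ is bounded. A choice $\tilde\kappa>\kappa$ then shows that $|V_r|^{2\kappa}$ is equi-integrable. By Vitali's theorem, $V^{-1}(V_r)\to P$ in $L^q$. Since $\Psi$ is bi-Lipschitz, \eqref{eq:lebesgue} holds at $x=\Psi(y)$.
\end{proof}

\subsection{Excess decay}

The criterion for regular points in~\cite{IK} requires $q<\min\{\frac{np}{n-1},p+1\}$. Since $u$ is known to be a weak solution, the blow-up method (cf.~\cite{Eva86,IK}) gives a criterion in our whole range. If $q=p$, we increase $q$ slightly, so that $q>p\geq2$ from now on.

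Let $H(Q,P)\coloneqq(A(Q)-A(P)):(Q-P)$. For $|P|\leq K$ and all $Q,Y$ we have
\begin{gather}
  |Q-P|^2+|Q-P|^p\lesssim H(Q,P)\lesssim|Q-P|^2+|Q-P|^q,\label{eq:H1}\\
  |(A(Q)-A(P)):Y|\leq H(Q,P)+c\,(|Y|^2+|Y|^q),\label{eq:H2}
\end{gather}
with constants depending on $K$. The first line follows from~\eqref{eq:controlled}. For the second, the convexity of $\cB(\cdot,P)\geq0$ gives $\pm(A(Q)-A(P)):Y\leq H(Q,P)+\cB(P\pm Y,P)$.

Fix $d\in C^{1,1}(\R^n)$ which agrees near $\partial\Omega$ with the signed distance, positive inside $\Omega$. We call $(x,r,P)$ with $0<r\leq1$ \emph{admissible} in the following two cases, and associate with it a \emph{comparison map} $\ell$:
\begin{enumerate}
\item $B_r(x)\subset\Omega$. Then $\ell$ is any affine map with $\nabla\ell=P$.
\item $x\in\partial\Omega$ and $P=\nabla g(x)+b\otimes\nabla d(x)$ for some $b\in\R^N$. Then $\ell\coloneqq g+bd$.
\end{enumerate}
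In both cases $u-\ell$ vanishes on $\partial\Omega\cap B_r(x)$, and $|\nabla\ell-P|\lesssim r$ on $\Omega_r(x)$ if $|P|\leq K$. The excess is
\begin{equation*}
  E(x,r,P)\coloneqq r+r^{-n}\int_{\Omega_r(x)}H(\nabla u,P)\,dz .
\end{equation*}

\begin{lemma}[Caccioppoli inequality]\label{lem:caccioppoli}
  Let $(x,r,P)$ be admissible with comparison map $\ell$ and $|P|\leq K$. Then, with a constant depending on $K$,
  \begin{equation*}
    E(x,r/2,P)\lesssim r+r^{-n}\int_{\Omega_r(x)}\Big|\frac{u-\ell}r\Big|^2+\Big|\frac{u-\ell}r\Big|^q\,dz .
  \end{equation*}
\end{lemma}

\begin{proof}
  Let $w=u-\ell$, and take $\eta\in C_c^\infty(B_r(x))$ with $0\leq\eta\leq1$, $\eta=1$ on $B_{r/2}(x)$ and $|\nabla\eta|\lesssim1/r$. Testing~\eqref{eq:weak} with $\eta^qw$ gives
  \begin{equation*}
    \int_\Omega\eta^qH(\nabla u,P)\,dz=\frac12\int_\Omega\eta^q(S-A(P)):Y\,dz+\int_\Omega\eta^qf\cdot w\,dz,
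  \end{equation*}
  where $Y=2(\nabla\ell-P-q\eta^{-1}w\otimes\nabla\eta)$ on $\{\eta>0\}$. We apply~\eqref{eq:H2}, absorb the term with $H$, and use $|f\cdot w|\lesssim r^2+|w/r|^2$.
\end{proof}

\begin{lemma}\label{lem:excess}
  For every $K$ there is $C_0$ such that for every $\sigma\in(0,\frac14)$ there is $\delta_0>0$ with the following property. If $(x,r,P)$ is admissible, $|P|\leq K$ and $E(x,r,P)\leq\delta_0$, then there is an admissible triple $(x,\sigma r,P')$ with
  \begin{equation*}
    |P'-P|^2\leq C_0E(x,r,P)\qquad\text{and}\qquad E(x,\sigma r,P')\leq C_0\,\sigma\,E(x,r,P).
  \end{equation*}
\end{lemma}

\begin{proof}
  Suppose that the conclusion fails, for a constant $C_0$ to be determined and some $\sigma$, along admissible triples with $|P_k|\leq K$ and $\lambda_k^2\coloneqq E(x_k,r_k,P_k)\to0$. Note that $r_k\leq\lambda_k^2$. We may assume that all triples are of the same type and that $P_k\to P$. In the boundary case we may also assume $\nabla d(x_k)\to e$. Let $U\coloneqq B_1(0)$ in the interior case and $U\coloneqq\{y\in B_1(0):y\cdot e>0\}$ in the boundary case.

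  Let $\ell_k$ be the comparison maps. In the interior case we choose them so that $u-\ell_k$ has mean zero on $B_{r_k}(x_k)$. On $B_1(0)$ define
  \begin{equation*}
    w_k(y)\coloneqq\frac{(u-\ell_k)(x_k+r_ky)}{\lambda_kr_k}\quad\text{if }x_k+r_ky\in\Omega,\qquad w_k(y)\coloneqq0\quad\text{otherwise.}
  \end{equation*}
  Then $w_k\in W^{1,q}(B_1(0))$, and $\int|\nabla w_k|^2+\lambda_k^{p-2}|\nabla w_k|^p\,dy\lesssim1$ by~\eqref{eq:H1}. Either $w_k$ has mean zero or it vanishes on a fixed fraction of the ball. So Poincar\'e's inequality applies, and a subsequence converges to some $w$, weakly in $W^{1,2}$ and strongly in $L^2$. Here $w=0$ outside $U$ and $\|w\|_{W^{1,2}}\lesssim1$. The embedding~\eqref{eq:embedding} for the ball gives
  \begin{equation}\label{eq:qsmall}
    \lambda_k^{q-2}\int_{B_1(0)}|w_k|^q\,dy\lesssim\lambda_k^{q-2-(p-2)q/p}=\lambda_k^{2(q/p-1)}\to0 .
  \end{equation}

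  For each $\delta>0$ there is $c_\delta$ such that for all $Q$
  \begin{equation*}
    |A(Q)-A(P_k)-F''(P_k)(Q-P_k)|\leq\delta|Q-P_k|+c_\delta H(Q,P_k).
  \end{equation*}
  For $Q$ near $P_k$ this is the continuity of $F''$. For the other $Q$ it follows from~\eqref{eq:H1} and from~\eqref{eq:H2} with $|Y|=1$. We rescale~\eqref{eq:weak}, divide by $\lambda_k$ and let $k\to\infty$, then $\delta\to0$. As $r_k/\lambda_k\to0$, we obtain
  \begin{equation*}
    \divergence\big(F''(P)\nabla w\big)=0\qquad\text{in }U .
  \end{equation*}
  By the regularity theory for elliptic systems with constant coefficients in balls and half balls~\cite[Chapter~10]{Giu03},
  \begin{equation*}
    |\nabla w(0)|\leq c,\qquad|w(y)-w(0)-\nabla w(0)y|\leq c|y|^2\quad\text{for }y\in U\cap B_{1/2}(0),
  \end{equation*}
  where $c$ is independent of $\sigma$ and $C_0$. In the boundary case, $w(0)=0$ and $\nabla w(0)=b\otimes e$ for some $b\in\R^N$.

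  In the interior case set $\ell_k'(z)\coloneqq\ell_k(z)+\lambda_kr_kw(0)+\lambda_k\nabla w(0)(z-x_k)$. In the boundary case set $\ell_k'\coloneqq\ell_k+\lambda_kbd$, and note that $d(x_k+r_ky)/r_k\to y\cdot e$ uniformly. Let $P_k'\coloneqq\nabla\ell_k'(x_k)$. Then $|P_k'-P_k|\leq c\lambda_k$, and $(x_k,2\sigma r_k,P_k')$ is admissible with comparison map $\ell_k'$. Lemma~\ref{lem:caccioppoli} and~\eqref{eq:qsmall} give
  \begin{equation*}
    \limsup_{k\to\infty}\frac{E(x_k,\sigma r_k,P_k')}{\lambda_k^2}\lesssim\sigma+\sigma^{-n-2}\int_{U\cap B_{2\sigma}(0)}|w-w(0)-\nabla w(0)y|^2\,dy\lesssim\sigma .
  \end{equation*}
  This is a contradiction if $C_0$ is large enough.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:singular}]
  By Lemmas~\ref{lem:normal} and~\ref{lem:lebesgue} it remains to show that $x_0\in\overline\Omega$ is regular if it satisfies~\eqref{eq:lebesgue} with some matrix $P_0$.

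  Let $K\coloneqq|P_0|+3$ and fix $\sigma$ with $C_0\sigma\leq\sigma^{1/2}$. Iterating Lemma~\ref{lem:excess}, we find $\delta_1>0$ with the following property. If $(x,r,P)$ is admissible, $|P|\leq K-1$ and $E(x,r,P)\leq\delta_1$, then for each $0<\rho\leq r$ there is $P_\rho$ with
  \begin{equation}\label{eq:iterated}
    |P_\rho-P|\leq1\qquad\text{and}\qquad E(x,\rho,P_\rho)\leq c\,(\rho/r)^{1/2}E(x,r,P).
  \end{equation}
  Indeed, the increments of the matrices decay geometrically, and their sum is at most $c\,\delta_1^{1/2}\leq1$.

  By~\eqref{eq:lebesgue} and~\eqref{eq:H1} we can fix $r$ with $E(x_0,r,P_0)$ as small as we like. If $x_0\in\Omega$, then~\eqref{eq:iterated} applies to $(x,r,P_0)$ for all $x$ near $x_0$.

  Now let $x_0\in\partial\Omega$. As $\rho\to0$, the gradients of $v(x_0+\rho\,\cdot)/\rho$ converge in $L^q(B_1(0))$. The limit equals $P_0-\nabla g(x_0)$ on $\{y\cdot\nabla d(x_0)>0\}$ and zero elsewhere. Since it is a gradient, $P_0=\nabla g(x_0)+b\otimes\nabla d(x_0)$ for some $b$. By continuity, \eqref{eq:iterated} applies to $(\bar x,r,\nabla g(\bar x)+b\otimes\nabla d(\bar x))$ for all $\bar x\in\partial\Omega$ near $x_0$.

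  Let $x\in\Omega$ be near $x_0$ and let $\bar x$ be its closest boundary point. For $d(x)\leq\rho\leq r/2$ we have $\Omega_\rho(x)\subset\Omega_{2\rho}(\bar x)$, and so $E(x,\rho,P_{2\rho})\leq2^nE(\bar x,2\rho,P_{2\rho})$. For $\rho=d(x)$ the triple $(x,\rho,P_{2\rho})$ is admissible, with $|P_{2\rho}|\leq K-1$ and excess below $\delta_1$. A second application of~\eqref{eq:iterated} covers the smaller radii.

  In all cases we obtain
  \begin{equation*}
    \inf_P\ \rho^{-n}\int_{\Omega_\rho(x)}|\nabla u-P|^2\,dz\leq c\,\rho^{1/2}
  \end{equation*}
  for $x\in\Omega$ near $x_0$ and $\rho\leq r/2$. By Campanato's theorem, $x_0$ is regular.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:intro}]
  We apply Theorems~\ref{thm:main} and~\ref{thm:singular} with $\mu=1$ and use $|\nabla V(\nabla u)|^2\eqsim(1+|\nabla u|)^{p-2}|\nabla^2u|^2$.
\end{proof}

\appendix
\section{Elementary inequalities}

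\subsection{Properties of the integrand}

Recall that $F(0)=0$ and $A(0)=0$.

\begin{lemma}\label{lem:growth}
  Let $F$ have $(p,q)$-growth. There is $c_0=c_0(q,L)>0$ such that for all $P,S\in\X$
  \begin{gather*}
    1+|P|^p\eqsim1+|V(P)|^2,\qquad\nu|V(P)|^2\leq F(P),\qquad|A(P)|\lesssim1+|P|^{q-1},\\
    F(P)+F^*(A(P))=A(P):P,\qquad F^*(S)\geq c_0|S|^{q'}-L .
  \end{gather*}
\end{lemma}

\begin{proof}
  The first claim follows from the definition of $V$, and the second from $F(P)=\cB(P,0)$. The identity is the case of equality in Fenchel's inequality. Next, $F^*(S)\geq\sup_Q(S:Q-L|Q|^q)-L=c_0|S|^{q'}-L$. Thus $c_0|A(P)|^{q'}-L\leq|A(P)||P|$, which gives the bound for $A$.
\end{proof}

\begin{lemma}\label{lem:controlled}
  Let $F$ have controlled $(p,q)$-growth. Then $F$ has $(p,q)$-growth, and
  \begin{equation*}
    |A(Q)-A(P)|^2\lesssim(1+|P|+|Q|)^{q-2}\,(A(Q)-A(P)):(Q-P).
  \end{equation*}
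\end{lemma}

\begin{proof}
  Let $P_t\coloneqq P+t(Q-P)$. For $s>1$ we have the standard equivalences
  \begin{gather*}
    \int_0^1(1-t)^i(\mu^2+|P_t|^2)^{\frac{s-2}2}\,dt\eqsim(\mu+|P|+|Q|)^{s-2},\qquad i\in\{0,1\},\\
    |V(Q)-V(P)|^2\eqsim(\mu+|P|+|Q|)^{p-2}|Q-P|^2,
  \end{gather*}
  see e.g.~\cite[Section~2.1]{Koc21}. Together with Taylor's formula they give~\eqref{eq:growth}. The symmetric operator $T\coloneqq\int_0^1F''(P_t)\,dt$ is non-negative, with norm $\|T\|\lesssim(1+|P|+|Q|)^{q-2}$. Since $A(Q)-A(P)=T(Q-P)$, the last claim follows from $|TY|^2\leq\|T\|\,TY:Y$.
\end{proof}

\subsection{Two interpolation inequalities}

\begin{lemma}\label{lem:nikolskii}
  Let $m\geq1$ and $M\geq1$. Assume that $\|w\|_{L^2(\R^m)}\leq1$ and $\|\tau_hw\|_{L^2(\R^m)}^2\leq M|h|$ for all $h$. If $2\leq t<\infty$ and $\beta\coloneqq m(\frac12-\frac1t)<\frac12$, then $\|w\|_{L^t(\R^m)}\leq c(m,t)M^\beta$.
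\end{lemma}

\begin{proof}
  Let $w_k$ be obtained by averaging $w$ over the cubes of the standard grid of side length $\rho_k=2^{-k}/M$. By Jensen's inequality,
  \begin{equation*}
    \|w-w_k\|_{L^2}^2\leq\rho_k^{-m}\int_{|h|\leq\sqrt m\rho_k}\|\tau_hw\|_{L^2}^2\,dh\leq c\,2^{-k}.
  \end{equation*}
  A function which is constant on these cubes satisfies $\|\cdot\|_{L^t}\leq\rho_k^{-\beta}\|\cdot\|_{L^2}$. Hence
  \begin{equation*}
    \|w\|_{L^t}\leq\|w_0\|_{L^t}+\sum_{k\geq0}\|w_{k+1}-w_k\|_{L^t}\leq cM^\beta\sum_{k\geq0}2^{k(\beta-\frac12)} .\qedhere
  \end{equation*}
\end{proof}

\begin{lemma}\label{lem:slices}
  Let $Z=B'\times I$ with a ball $B'\subset\R^{n-1}$ and a bounded interval $I$. Let $1\leq\kappa<1+\frac2{n-1}$ and $\theta\coloneqq\frac12(n-1)(\kappa-1)$. If $w,\nabla'w\in L^2(Z)$ and $m(y_n)\coloneqq\int_{B'}|w(y',y_n)|^2\,dy'$, then
  \begin{equation*}
    \int_Z|w|^{2\kappa}\,dy\leq c\Big(\int_Z|w|^2+|\nabla'w|^2\,dy\Big)^\theta\Big(\int_Im^{\frac{\kappa-\theta}{1-\theta}}\,dy_n\Big)^{1-\theta}.
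  \end{equation*}
  The last factor is at most $\|m\|_{L^\infty(I)}^{\kappa-1}\|w\|_{L^2(Z)}^{2(1-\theta)}$.
\end{lemma}

\begin{proof}
  We have $\theta<1$ and $(n-1)(\frac12-\frac1{2\kappa})=\theta/\kappa<1$. So the Gagliardo--Nirenberg inequality on $B'$ gives, for almost every $y_n$,
  \begin{equation*}
    \int_{B'}|w|^{2\kappa}\,dy'\leq c\Big(\int_{B'}|w|^2+|\nabla'w|^2\,dy'\Big)^\theta m(y_n)^{\kappa-\theta}.
  \end{equation*}
  We integrate over $I$ and apply H\"older's inequality. The last assertion follows from $\frac{\kappa-\theta}{1-\theta}=1+\frac{\kappa-1}{1-\theta}$.
\end{proof}

\begin{thebibliography}{BMSV18}
\small

\bibitem[BD24]{BD24} L. Behn and L. Diening, \emph{Global regularity for nonlinear systems with symmetric gradients}, Calc. Var. Partial Differential Equations 63 (2024); arXiv:2310.17310.

\bibitem[BS20]{BS20} P. Bella and M. Sch\"affner, \emph{On the regularity of minimizers for scalar integral functionals with $(p,q)$-growth}, Anal. PDE 13 (2020).

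\bibitem[BR20]{BR20} L. C. Berselli and M. R\r{u}\v{z}i\v{c}ka, \emph{Global regularity for systems with $p$-structure depending on the symmetric gradient}, Adv. Nonlinear Anal. 9 (2020).

\bibitem[BDMS22]{BDMS22} V. B\"ogelein, F. Duzaar, P. Marcellini and C. Scheven, \emph{Boundary regularity for elliptic systems with $p,q$-growth}, J. Math. Pures Appl. 159 (2022).

\bibitem[BMSV18]{BMSV18} M. Bul\'i\v{c}ek, E. Maringov\'a, B. Stroffolini and A. Verde, \emph{A boundary regularity result for minimizers of variational integrals with nonstandard growth}, Nonlinear Anal. 177 (2018).

\bibitem[CKP14]{CKP14} M. Carozza, J. Kristensen and A. Passarelli di Napoli, \emph{Regularity of minimizers of autonomous convex variational integrals}, Ann. Sc. Norm. Super. Pisa Cl. Sci. (5) 13 (2014).

\bibitem[DKK24]{DKK24} C. De Filippis, L. Koch and J. Kristensen, \emph{Quantified Legendreness and the regularity of minima}, Arch. Ration. Mech. Anal. 248 (2024).

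\bibitem[DP23]{DP23} C. De Filippis and M. Piccinini, \emph{Borderline global regularity for nonuniformly elliptic systems}, Int. Math. Res. Not. IMRN (2023).

\bibitem[ELM99]{ELM99} L. Esposito, F. Leonetti and G. Mingione, \emph{Higher integrability for minimizers of integral functionals with $(p,q)$ growth}, J. Differential Equations 157 (1999).

\bibitem[Eva86]{Eva86} L. C. Evans, \emph{Quasiconvexity and partial regularity in the calculus of variations}, Arch. Rational Mech. Anal. 95 (1986).

\bibitem[EG92]{EG92} L. C. Evans and R. F. Gariepy, \emph{Measure Theory and Fine Properties of Functions}, CRC Press, 1992.

\bibitem[Gia87]{Gia87} M. Giaquinta, \emph{Growth conditions and regularity, a counterexample}, Manuscripta Math. 59 (1987).

\bibitem[Giu03]{Giu03} E. Giusti, \emph{Direct Methods in the Calculus of Variations}, World Scientific, 2003.

\bibitem[IK23]{IK} C. Irving and L. Koch, \emph{Boundary regularity results for minimisers of convex functionals with $(p,q)$-growth}, Adv. Nonlinear Anal. 12 (2023); arXiv:2212.14723.

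\bibitem[JK95]{JK95} D. Jerison and C. E. Kenig, \emph{The inhomogeneous Dirichlet problem in Lipschitz domains}, J. Funct. Anal. 130 (1995).

\bibitem[Koc21]{Koc21} L. Koch, \emph{Global higher integrability for minimisers of convex functionals with $(p,q)$-growth}, Calc. Var. Partial Differential Equations 60 (2021); arXiv:2010.15766.

\bibitem[Koc22]{Koc22} L. Koch, \emph{Global higher integrability for minimisers of convex obstacle problems with $(p,q)$-growth}, Calc. Var. Partial Differential Equations 61 (2022); arXiv:2109.09485.

\bibitem[KRS25]{KRS25} L. Koch, M. Ruf and M. Sch\"affner, \emph{On the Lavrentiev gap for convex, vectorial integral functionals}, J. Funct. Anal. 288 (2025).

\bibitem[Mar89]{Mar89} P. Marcellini, \emph{Regularity of minimizers of integrals of the calculus of variations with nonstandard growth conditions}, Arch. Rational Mech. Anal. 105 (1989).

\bibitem[Mar91]{Mar91} P. Marcellini, \emph{Regularity and existence of solutions of elliptic equations with $p,q$-growth conditions}, J. Differential Equations 90 (1991).

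\bibitem[Sav98]{Sav98} G. Savar\'e, \emph{Regularity results for elliptic equations in Lipschitz domains}, J. Funct. Anal. 152 (1998).

\bibitem[Sch21]{Sch21} M. Sch\"affner, \emph{Higher integrability for variational integrals with non-standard growth}, Calc. Var. Partial Differential Equations 60 (2021).

\end{thebibliography}

\end{document}
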